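# A short proof that random regular graphs can be reconstructed from $O(n\log n)$ distance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathieu and Zhou proved that their algorithm SIMPLE, with $\log^2 n$ random landmarks, reconstructs a random regular graph of fixed degree from $\tilde O(n)$ distance queries in expectation. We give a short proof that uses one breadth-first exploration and Chebyshev's inequality. It also shows that $O(\log n)$ landmarks and $O(n\log n)$ queries suffice. Replacing Chebyshev's inequality by an exponential moment recovers their corollaries with better bounds, including metric dimension $O(\log n)$.

## 1. Introduction

A connected graph $G=(V,E)$ on $n$ known vertices is hidden. A query $(a,b)$ returns the distance $\delta(a,b)$, and the task is to find $E$. Mathieu and Zhou [9] proposed the following algorithm.

> **SIMPLE$(s)$.**
> 1. Choose $s$ vertices uniformly and independently. Let $S$ be the set of these *landmarks*, and query all pairs in $S\times V$.
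> 2. Let $\hat E$ be the set of pairs $\{a,b\}$ with $|\delta(u,a)-\delta(u,b)|\le 1$ for all $u\in S$. Query all pairs in $\hat E$ and output those at distance 1.

The triangle inequality gives $E\subseteq\hat E$. So the output is always correct, and the number of queries is at most $ns+|E|+|\hat E\setminus E|$.

Throughout, $d\ge2$ is fixed, $n$ is large, and $dn$ is even. As in [9], $G$ is uniformly distributed over the connected simple $d$-regular graphs on $V$. Logarithms are natural, and implicit constants depend only on $d$.

### Previous results

The main theorem of [9] states that SIMPLE$(\log^2 n)$ makes $\tilde O(n)$ queries on $G$ in expectation. Its proof gives $O(n\log^2 n)$. A remark there says that, with more care, $s$ can be lowered to $\log n\,(\log\log n)^{2+\epsilon}$.

That proof shows that each non-adjacent pair is very likely to have more than $3n/\log n$ vertices, any one of which would exclude it from $\hat E$ if chosen as a landmark. It has three parts:

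- a shortest-path analysis of a special class of "interesting" vertices;
- bounds on the number of non-tree edges at $\lceil\log\log n\rceil$ scales, governed by three tuned sequences;
- a case analysis of the first level, followed by an induction over the scales.

I know of no other proof. The bound of order $n/\log n$ is still the one used in recent work [12].

Related results do not imply the theorem. Krivelevich and Zhukovskii [8] and Bastide [3] treat binomial random graphs of at least logarithmic average degree. For arbitrary bounded-degree graphs, Kannan, Mathieu and Zhou [7] achieved $\tilde O(n^{3/2})$ queries, and Buraczewski and Gawrychowski [6] improved this to $n^{4/3+o(1)}$.

### What is new

Put $c=1/(1728\,d^5)$. This constant is not optimized.

**Theorem 1.** *For every $s\ge c^{-1}\log n$, the expected number of queries made by SIMPLE$(s)$ on $G$ is at most $ns+O(n\log n)$.*

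Taking $s=\lceil\log^2 n\rceil$ gives the theorem of Mathieu and Zhou. Taking $s=\lceil c^{-1}\log n\rceil$ improves their bound to $O(n\log n)$.

The main contribution is the proof, which is contained in Section 2. It rests on two observations about a non-adjacent pair $v,w$.

1. **Give $w$ a head start.** Grow balls around both vertices, keeping $w$ ahead. Then every vertex first reached from $v$ is at least 2 closer to $v$ than to $w$. No special class of vertices is needed.
2. **Weigh the collisions.** Step $t$ of the exploration hits an already seen vertex with probability $O(t/n)$. Such a collision destroys only an $O(1/t)$ fraction of the tree growing from $v$. Over $\varepsilon n$ steps, the loss is bounded by a sum with mean $O(\varepsilon)$ and variance $O(\log n/n)$. This one sum replaces all the scales.

Chebyshev's inequality leaves $O(n\log n)$ exceptional pairs in expectation, and the algorithm can afford to query them. Section 3, which Theorem 1 does not need, shows that with high probability there are none.

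The reduction to counting vertices that separate a pair is from [9]. Breadth-first exposure with the $O(t/n)$ collision bound goes back to Bollobás [5] and is also used in [9]. Dominating collisions by independent variables to control the growth of balls is a standard technique; see, for example, [2, 10].

### The one external fact

In the *configuration model* [4], each vertex has $d$ half-edges. The $dn$ half-edges are paired uniformly at random, which gives a multigraph $G^*$. The pairing can be generated step by step: choose any unpaired half-edge, based on the past, and pair it with a uniformly random other unpaired half-edge.

We use the following classical fact, as does [9].

**Fact** (see [11]). *For fixed $d\ge3$, the probability that $G^*$ is simple and connected tends to $e^{(1-d^2)/4}>0$. Conditioned on this event, $G^*$ is distributed as $G$.*

## 2. Proof of Theorem 1

In a graph or multigraph, let $B_j(x)$ be the set of vertices within distance $j$ of $x$, with $B_{-1}(x)=\emptyset$. Define
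$$D(v,w)=\bigcup_{j\ge0}\big(B_j(v)\setminus B_{j+1}(w)\big).$$
These are the vertices that are at least 2 closer to $v$ than to $w$. If $S$ meets $D(v,w)$, then $\{v,w\}\notin\hat E$.

Call an ordered pair $(v,w)$ of distinct vertices *bad* if $v,w$ are non-adjacent and $|D(v,w)|<cn$.

**Lemma 2.** *Let $d\ge3$ and fix $v\ne w$. The probability that $(v,w)$ is bad in $G^*$ is $O(\log n/n)$.*

**Proof.** Put
$$q=d-1,\qquad K=6d^2,\qquad T=\frac{n}{24K},$$
and let $k$ be the largest integer with $Kq^k\le T$. Then $q^k>T/(Kq)>2cn$.

**The exploration.** To *scan* a set of vertices is to pair its still unpaired half-edges, one *step* at a time, each with a uniformly random partner. First scan $B_0(w)$. Then, for $j=0,1,\dots,k$, perform
$$\text{round } j:\qquad \text{scan } B_{j+1}(w),\ \text{ then scan } B_j(v).$$
Each ball of positive radius is known when its turn comes, because the preceding ball with the same centre has been scanned. After round $k$ the exploration stops, and the remaining half-edges are paired uniformly.

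A vertex is *seen* if it is $v$, $w$, or an endpoint of an edge already formed. A step is a *collision* if the partner lies at a seen vertex. Otherwise the step *discovers* one new vertex.

**The tree of $v$.** This part and the next are deterministic. They concern any outcome in which $v$ and $w$ are non-adjacent.

Let $R_0=\{v\}$, and let $R_{j+1}$ be the set of vertices discovered during the scan of $B_j(v)$. When that scan begins, all of $B_j(v)$ and $B_{j+2}(w)$ is already seen. Hence
$$R_j\subseteq B_j(v)\setminus\big(B_{j-1}(v)\cup B_{j+1}(w)\big)\subseteq D(v,w)\qquad(0\le j\le k+1),\tag{1}$$
where the case $j=0$ holds by non-adjacency.

Let $x\in R_j$ with $j\le k$. By (1), the first scanned ball containing $x$ is $B_j(v)$. So each half-edge at $x$ either takes part in a collision or discovers its own vertex of $R_{j+1}$. The only exception, when $j\geq1$, is the half-edge through which $x$ was discovered.

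Let $b_j$ be the number of half-edges at $R_j$ that take part in collisions. Then $|R_1|=d-b_0$, and $|R_{j+1}|=q|R_j|-b_j$ for $1\le j\le k$. Therefore
$$|R_{k+1}|=q^k(d-W),\qquad\text{where } W=\sum_{j=0}^k b_j\,q^{-j}.$$
Since $d\ge3$ and $q^k>2cn$, this and (1) show that
$$(v,w)\text{ is bad}\ \Longrightarrow\ W>5/2.\tag{2}$$

**A collision at step $t$ costs at most $K/t$.** For $0\le j\le k$, give each half-edge at $R_j$ the weight $q^{-j}$. Give all other half-edges weight 0. The *cost* of a collision is the total weight of its two half-edges, so $W$ is the total cost of all collisions.

A ball of radius $j$ has at most $1+d(1+q+\dots+q^{j-1})\le3q^j$ vertices. So the number of steps up to the end of round $j$ is at most
$$d\,(3q^{j+1}+3q^j)=Kq^j/2.$$
In particular, the exploration has at most $T$ steps.

Every half-edge at $R_j$ is paired by the end of round $j$. If this happens at step $t$, then $t\le Kq^j/2$, so its weight is at most $K/(2t)$. Thus a collision at step $t$ costs at most $K/t$.

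**Step $t$ is a collision with probability at most $2t/n$.** Before step $t$, at most $t+1$ vertices are seen. There are fewer than $dn$ possible partners, and at least $d(n-t-1)$ of them lie at unseen vertices. So the fraction lying at seen vertices is at most $(t+1)/n\le2t/n$.

Generate the exploration from independent uniform variables $U_1,U_2,\ldots\in(0,1]$ as follows. At step $t$, list the $m$ possible partners with those at seen vertices first, and take the $\lceil mU_t\rceil$-th. A collision then forces $U_t\le2t/n$.

Let $X_t$ be the indicator of the event $U_t\le 2t/n$. The $X_t$ are independent. By (2) and the bound on costs,
$$(v,w)\text{ is bad}\ \Longrightarrow\ L:=\sum_{1\le t\le T}\frac Kt\,X_t>\frac52 .$$

**Chebyshev's inequality.** We have
$$\mathbb E L=\sum_{1\le t\le T}\frac Kt\cdot\frac{2t}n\le\frac1{12},\qquad 
\operatorname{Var}L\le\sum_{1\le t\le T}\frac{K^2}{t^2}\cdot\frac{2t}n=O\!\left(\frac{\log n}n\right).$$
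Hence $\Pr[L>5/2]\le\Pr\big[|L-\mathbb EL|\ge1\big]\le\operatorname{Var}L=O(\log n/n)$. ∎

**Proof of Theorem 1.** Let $N$ be the number of bad pairs in $G$. For $d\ge3$, Lemma 2 and the Fact give $\mathbb EN=O(n\log n)$.

For $d=2$, the graph $G$ is a cycle. If $v,w$ are non-adjacent, the two arcs between them have lengths $\ell\ge n/2$ and $\ell'\ge2$. For $0\le i<\lfloor\ell/2\rfloor$, the vertex $i$ steps from $v$ along the first arc is at distance $\min(\ell-i,\,i+\ell')\ge i+2$ from $w$. So $|D(v,w)|\ge\lfloor n/4\rfloor$, and $N=0$.

The landmarks are independent of $G$. Given $G$, a non-adjacent pair that is not bad lies in $\hat E$ with probability at most $(1-c)^s\le e^{-cs}$. Therefore
$$\mathbb E|\hat E\setminus E|\le\mathbb EN+n^2e^{-cs}.\tag{3}$$
For $s\ge c^{-1}\log n$, the right side is $O(n\log n)$. Since $|E|=dn/2$, the theorem follows. ∎

## 3. No exceptional pairs

The corollaries in [9] use the stronger estimate $\mathbb E|\hat E\setminus E|=o(1)$, proved there for $s=\log^2n$. The same exploration gives it for $s=O(\log n)$.

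**Theorem 3.** *The expected number of bad pairs in $G$ is $o(1)$. Consequently, $\mathbb E|\hat E\setminus E|=o(1)$ whenever $s\ge3c^{-1}\log n$.*

**Proof.** The second statement follows from the first by (3), and $N=0$ when $d=2$. So let $d\ge3$. By the Fact, it suffices to show that, for fixed $v\ne w$,
$$\Pr[G^*\text{ is simple and }(v,w)\text{ is bad}]=o(n^{-2}).$$

We keep the notation of Lemma 2. On this event every collision costs at most 1:

- If neither half-edge is at $v$, each has weight at most $1/q\le1/2$.
- If one half-edge is at $v$, the other has weight 0. Otherwise, by (1), it would lie at a vertex of $R_0$ or $R_1$, and the collision would create a loop or a double edge.

So by (2) the event implies $L'>5/2$, where
$$L'=\sum_{1\le t\le T}a_tX_t,\qquad a_t=\min(1,K/t).$$

Let $z=n/\log^2n$. Using independence, the inequality $z^a-1\le az^a\log z$, and $ta_t\le K$, we get
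$$\mathbb E z^{L'}=\prod_{1\le t\le T}\Big(1+\frac{2t}n\,(z^{a_t}-1)\Big)\le\exp\Big(\frac{2K\log z}{n}\sum_{1\le t\le T}z^{a_t}\Big).$$
We have $z^{a_t}\le z$ for all $t$, and $z^{a_t}\le e$ for $t\ge K\log n$. Thus, for large $n$,
$$\frac{2K}n\sum_{1\le t\le T}z^{a_t}\le\frac{2K}n\,(Kz\log n+eT)=\frac{2K^2}{\log n}+\frac e{12}\le\frac14 .$$
Markov's inequality now gives $\Pr[L'>5/2]\le z^{1/4-5/2}=z^{-9/4}=o(n^{-2})$. ∎

The following deductions adapt those in [9]. An *all-distances query* returns the distances from one vertex to all others. The algorithms below know $d$ and are always correct.

**Corollary 4.**

1. *$G$ can be reconstructed with $O(n\log n)$ distance queries and $1+o(1)$ parallel rounds in expectation.*
2. *$G$ can be reconstructed with $O(\log n)$ all-distances queries in expectation.*
3. *With probability $1-o(1)$, the metric dimension of $G$ is $O(\log n)$. That is, some set of $O(\log n)$ vertices gives every vertex a different vector of distances.*

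**Proof.** Take $s=\lceil3c^{-1}\log n\rceil$. By Theorem 3, $\hat E=E$ with probability $1-o(1)$.

(1) Skip the second round of queries in SIMPLE when $|\hat E|=dn/2$, since then $\hat E=E$.

(2) Query the landmarks and compute $\hat E$. Then query every vertex whose degree in $\hat E$ exceeds $d$. These are exactly the endpoints of the pairs in $\hat E\setminus E$, so the answers determine $E$. Their expected number is $o(1)$.

(3) Suppose that $\hat E=E$ and that $a\ne b$ have the same distances to all landmarks. By the definition of $\hat E$, they are adjacent and share their other $d-1$ neighbours. This is impossible in a cycle with $n>3$. For $d\ge3$, it gives a subgraph with four vertices and five edges. The expected number of such subgraphs in $G^*$ is $O(n^4\cdot n^{-5})$. So by the Fact, $G$ contains one with probability $o(1)$. ∎

As noted in [9], the method of [1] simulates an all-distances query by $\tilde O(n)$ betweenness queries in a bounded-degree graph. Part 2 therefore also recovers the $\tilde O(n)$ bound of [9] for that oracle.
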